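\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm}

\newcommand\bC{{\mathbb C}}
\newcommand\bR{{\mathbb R}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\bH{{\mathbb H}}
\newcommand\bT{{\mathbb T}}
\newcommand\CB{{\mathcal B}}
\newcommand\CG{{\mathcal G}}
\newcommand\CH{{\mathcal H}}
\newcommand\CK{{\mathcal K}}
\newcommand\CL{{\mathcal L}}
\newcommand\al{{\alpha}}
\newcommand\om{{\omega}}
\newcommand\la{{\lambda}}
\newcommand\ep{{\epsilon}}
\newcommand\wti[1]{{\widetilde{#1}}}
\newcommand\tr{\operatorname{tr}}
\newcommand\End{\operatorname{End}}
\newcommand\Hom{\operatorname{Hom}}

\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}
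\newtheorem{question}[proposition]{Question}
\numberwithin{equation}{subsection}

\begin{document}

\title{Spectral criteria for unitarity over affine Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We develop a weight theory for the star operation $\star$ that governs the unitarity of representations of $p$-adic groups, and obtain necessary and sufficient conditions for unitarity in all Lie types and for all parameters. A simple module of a graded Hecke algebra is unitary if and only if every skew element in the span of the Weyl group and the coefficients of the Dirac element has purely imaginary spectrum. No invariant form is assumed to exist. On a split $p$-adic group, a spherical function is positive definite if and only if an explicit transform of it is positive definite on the cocharacter lattice. We also prove a reality theorem for the trigonometric Calogero--Moser system of any root system, and its converse in type $A$.
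\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The theorems of Barbasch and Moy \cite{BM1,BM2} reduce the Iwahori-spherical unitary dual of a split $p$-adic group to a problem about finite dimensional modules of an affine, or graded affine, Hecke algebra with a star operation $\star$. Barbasch and Ciubotaru \cite{BC} showed that the graded algebra of a simple root system has just one other admissible star operation, $\bullet$. Unitarity is much easier to decide for $\bullet$, because $\bullet$ preserves the commutative part of the Bernstein presentation, so that invariant forms can be studied one weight at a time.

The operation $\star$ does not preserve that subalgebra. The known descriptions of $\star$-unitary modules, such as \cite{Ta,Ba,Ci1}, depend instead on parabolic induction and intertwining operators. The Dirac inequality \cite{BCT} is uniform, but it is only a necessary condition. The lack of a criterion in terms of weights, comparable to Casselman's criterion for temperedness, is pointed out in \cite[section 5]{Ma}.

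Here we replace the Bernstein subalgebra by a deformation that $\star$ does preserve, and we deduce such criteria.

\subsection{}
Let $\bH$ be a graded Hecke algebra with crystallographic root system in $V$, Weyl group $W$ and arbitrary real parameters. Let $\wti\om$, $\om\in V$, be the coefficients of the Dirac element. The main result is Theorem \ref{t:graded}:

\smallskip
\noindent\emph{A simple $\bH$-module is $\star$-unitary if and only if the operators
\[
\wti\om+a,\qquad \om\in V,\quad a\in\bC[W],\quad a^\star=-a,
\]
all have purely imaginary spectrum.}
\smallskip

The module is not assumed to be hermitian, and the condition depends only on its character. In other words, the unitary dual is the locus where one determinant is a hyperbolic polynomial. It is also equivalent to a positivity condition at a single weight of the deformed subalgebra. For a spherical module, it becomes a condition on the poles and residues of scalar rational functions (Corollary \ref{c:pick}).

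Theorem \ref{t:affine} is the version for the affine Hecke algebra, and it requires no reduction to real central character. It leads to Theorem \ref{t:abel}, a Bochner theorem for a split $p$-adic group with hyperspecial subgroup $K$:

\smallskip
\noindent\emph{A $K$-biinvariant function $f$ is positive definite if and only if an explicit transform $\mathcal A_zf$, whose values are finite sums of values of $f$, is positive definite on the cocharacter lattice.}
\smallskip

Thus the whole spherical unitary dual, with its complementary series and its isolated points, is decided by Toeplitz matrices.

\subsection{}
The commuting elements that we use are due to Cherednik. They are the coefficients of his affine Knizhnik--Zamolodchikov connection \cite{Ch1} and of its difference analogue \cite{Ch2}, at the critical level; see also \cite{EOS}. The idea of studying unitarity through a commutative subalgebra stable under the star operation is familiar for $\bullet$ \cite{BC} and for rational Cherednik algebras \cite{Gr}.

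Mukhin, Tarasov and Varchenko used definite forms to prove that Bethe eigenvalues are real \cite{MTV}; see also \cite{GHY,MT}. The new point here is the opposite implication, from real eigenvalues to a definite form, Theorem \ref{t:abstract}. Its proof uses an argument of G\aa rding \cite{Ga}. A related result for linear pencils, in which the variables are matrices of all sizes, is in \cite{Vo}. In section \ref{sec:CM} we use the easy implication to obtain a reality theorem of the kind in \cite{MTV} for every root system, and we show that it is sharp in type $A$.

\subsection{}
These results stop short of the goal set in \cite{BC}, which is an algorithm for hermitian forms like that of \cite{ALTV}. The criteria are exact, but they do not list the unitary modules, and applying them in large rank is still a substantial computation. We also do not know whether the commuting elements alone detect unitarity, Question \ref{q:gaudin}.

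\section{Real spectrum and unitarity}\label{sec:abstract}

\subsection{Cartan pairs}
Let $H$ be a unital complex algebra with a star operation $*$, that is, a conjugate linear involutive anti-automorphism. Modules are finite dimensional. A module $(\pi,X)$ is unitary if it has a positive definite hermitian form such that $\langle\pi(h)x,y\rangle=\langle x,\pi(h^*)y\rangle$.

\begin{definition}
A \emph{Cartan pair} $(\CK,E)$ in $H$ consists of
\begin{enumerate}
\item[(i)] a finite dimensional unital $*$-subalgebra $\CK$ which is a $C^*$-algebra;
\item[(ii)] a finite dimensional real vector space $E\subset H$ of pairwise commuting self-adjoint elements,
\end{enumerate}
such that $H=\CB\CK$, where $\CB$ is the unital algebra generated by $E$.
\end{definition}

Here $\CB\CK$ denotes the span of the products. Applying $*$ gives $H=\CK\CB$ as well.

A \emph{weight} of $X$ is a character $p$ of $\CB$ whose generalized eigenspace $X_p$ is nonzero. Let $P_p$ be the projection onto $X_p$ along the other generalized eigenspaces, and set
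\begin{equation}
\phi_p(a)=\tr(P_p\pi(a)),\qquad a\in\CK.
\end{equation}
Call $p$ \emph{real} if $p(E)\subset\bR$. In that case $p(g^*)=\overline{p(g)}$ for $g\in\CB$.

We say that $\zeta\in E$ is \emph{separating} if distinct weights of $X$ take distinct values on $\zeta$. The separating elements are dense in $E$. We will also use the following consequence of polarization:
\begin{equation}\label{e:polar}
\ker p\ \text{ is spanned by }\ (\zeta-p(\zeta))^j,\qquad \zeta\in E,\ j\ge1.
\end{equation}

\subsection{Two lemmas}

\begin{lemma}\label{l:GNS}
Let $(\pi,X)$ be simple. Suppose there is $0\ne Q\in\End(X)$ such that $\tr(\pi(h^*h)Q)\ge0$ for all $h\in H$. Then $X$ is unitary.
\end{lemma}

\begin{proof}
The sesquilinear form $(h,h')=\tr(\pi(h'^*h)Q)$ on $H$ is nonnegative on the diagonal, so it is hermitian and positive semidefinite. It is invariant under left multiplication. By Burnside's theorem $\pi(H)=\End(X)$, so its radical is $\{h:\pi(h)Q=0\}$. The quotient by the radical is the module $\End(X)Q$, a nonzero direct sum of copies of $X$, and it carries a positive definite invariant form.
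\end{proof}

\begin{lemma}[{cf.\ \cite{Ga}}]\label{l:Garding}
Let $\CL\subset\End(X)$ be a real subspace containing the identity, all of whose elements have real spectrum. If $y,b\in\CL$, the eigenvalues of $b$ are positive, and $\ep>0$, then all eigenvalues of $y+i\ep b$ have nonnegative imaginary part.
\end{lemma}

\begin{proof}
Fix $\sigma>0$. For $0\le\tau\le1$, the polynomial $t\mapsto\det(\tau y+tb+i\sigma)$ has leading coefficient $\det b\neq0$. It has no real roots, since $\tau y+tb\in\CL$ for real $t$. When $\tau=0$ its roots lie in the lower half plane, so by continuity the same is true when $\tau=1$. Hence $y+i\ep b+i\sigma$ is invertible. Replacing $y$ by $y-\la$, $\la\in\bR$, we see that $\la-i\sigma$ is not an eigenvalue of $y+i\ep b$.
\end{proof}

\subsection{The criterion}

\begin{theorem}\label{t:abstract}
Let $(\CK,E)$ be a Cartan pair, $(\pi,X)$ a simple $H$-module, and $e$ a central projection of $\CK$ with $\pi(e)\ne0$. The following are equivalent.
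\begin{enumerate}
\item $X$ is unitary.
\item $\pi(\zeta+a)$ has real spectrum for all $\zeta\in E$ and all $a=a^*\in e\CK$.
\item $\tr\pi(h^*h)\ge0$ for all $h\in\CB\cdot e\CK$.
\item There is a real weight $p$ such that $\CB$ acts on $X_p$ by scalars and $\phi_p(a^*a)\ge0$ for all $a\in\CK$.
\end{enumerate}
If they hold, then every weight has the properties in (4).
\end{theorem}

\begin{proof}
If $X$ is unitary, self-adjoint elements are diagonalizable with real eigenvalues, and each $P_p$ is an orthogonal projection. This gives (2), and (4) for every weight.

\smallskip
(3)$\Rightarrow$(1). For $h\in H$ we have $he\in\CB\cdot e\CK$ and
\[
\tr(\pi(h^*h)\pi(e))=\tr\pi((he)^*he).
\]
So Lemma \ref{l:GNS} applies with $Q=\pi(e)$.

\smallskip
(4)$\Rightarrow$(1). Write $h=\sum a_jg_j$ with $a_j\in\CK$ and $g_j\in\CB$. Since $\pi(g)P_p=P_p\pi(g)=p(g)P_p$ for $g\in\CB$, we get
\[
\tr(\pi(h^*h)P_p)=\phi_p(b^*b)\ge0,\qquad b=\sum p(g_j)a_j.
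\]
So Lemma \ref{l:GNS} applies with $Q=P_p$.

\smallskip
(2)$\Rightarrow$(3). Let $\CL$ be the real span of the identity and of the operators in (2). All its elements have real spectrum. In particular, all weights are real.

Fix a weight $p$, a separating $\zeta\in E$, and $b\in\CL$. For small $\ep\in\bC$, let $\la_1(\ep),\dots,\la_r(\ep)$, $r=\dim X_p$, be the eigenvalues of $\pi(\zeta)+\ep b$ near $p(\zeta)$. Set
\[
s_m(\ep)=\sum_{j=1}^r(\la_j(\ep)-p(\zeta))^m,\qquad m\ge1.
\]
Then $s_m(\ep)=\tr F(\pi(\zeta)+\ep b)$, where $F(\la)=(\la-p(\zeta))^m$ near $p(\zeta)$ and $F=0$ near the rest of the spectrum. Therefore $s_m$ is holomorphic, $s_m(0)=0$, and
\begin{equation}\label{e:derivative}
s_m'(0)=\tr\big(F'(\pi(\zeta))\,b\big)=m\tr\big(P_p\,\pi(\zeta-p(\zeta))^{m-1}\,b\big).
\end{equation}

For real $\ep$ the $\la_j(\ep)$ are real, so $s_2(\ep)\ge0$. It follows that $s_2(\ep)=O(\ep^2)$, and hence that $\la_j(\ep)-p(\zeta)=O(|\ep|)$ for each $j$. Thus $s_m'(0)=0$ for $m\ge2$. The right side of (\ref{e:derivative}) is polynomial in $\zeta$, so for $m\ge2$ it vanishes for all $\zeta\in E$. By (\ref{e:polar}), $\tr(P_p\pi(ga))=0$ for $g\in\ker p$ and $a\in e\CK$. Summing over the weights,
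\begin{equation}\label{e:atomic}
\tr\pi(ga)=\sum_p p(g)\,\phi_p(a),\qquad g\in\CB,\ a\in e\CK.
\end{equation}

Next let $a\ge0$ in $e\CK$ and $\delta>0$, and take $b=\pi(a)+\delta$. The number $s_1'(0)=\tr(P_pb)$ is real, because $s_1$ is real on the real axis. By Lemma \ref{l:Garding}, $\operatorname{Im}s_1(i\ep)\ge0$ for small $\ep>0$. Hence $\tr(P_pb)\ge0$. Letting $\delta\to0$, we find $\phi_p(a)\ge0$.

Finally, let $h=\sum g_ja_j$ with $g_j\in\CB$ and $a_j\in e\CK$, and put $b_p=\sum p(g_j)a_j$. By (\ref{e:atomic}),
\[
\tr\pi(h^*h)=\sum_{j,l}\tr\pi(g_l^*g_j\,a_ja_l^*)=\sum_p\phi_p(b_pb_p^*)\ge0.\qedhere
\]
\end{proof}

\subsection{Consequences}

\begin{corollary}\label{c:factors}
All composition factors of a module $(\pi,X)$ are unitary if and only if $\pi(\zeta+a)$ has real spectrum for all $\zeta\in E$ and $a=a^*\in\CK$. This property is preserved under pointwise limits of characters.
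\end{corollary}

\begin{proof}
Apply Theorem \ref{t:abstract} with $e=1$ to each composition factor. The characteristic polynomial of $\pi(h)$ depends continuously on the numbers $\tr\pi(h^m)$, and a limit of monic real-rooted polynomials of a fixed degree is real-rooted.
\end{proof}

\begin{corollary}\label{c:pick}
In the setting of Theorem \ref{t:abstract}, assume that $e\CK=\bC e$. Then $X$ is unitary if and only if, for every $\zeta\in E$, all poles of the rational function
\[
r_\zeta(\la)=\tr\big(\pi(e)(\la-\pi(\zeta))^{-1}\big)
\]
are real and simple, with positive residues.
\end{corollary}

\begin{proof}
The condition is necessary by the spectral theorem. For the converse, put $\psi_p(g)=\tr(P_p\pi(ge))$. If $\zeta$ is separating, the principal part of $r_\zeta$ at $p(\zeta)$ is
\[
\sum_{j\ge0}\psi_p\big((\zeta-p(\zeta))^j\big)\,(\la-p(\zeta))^{-j-1}.
\]
By density and (\ref{e:polar}), $\psi_p$ vanishes on $\ker p$. Moreover, if $\psi_p(1)\ne0$, then $p$ is real and $\psi_p(1)>0$. Therefore $\tr\pi(g^*ge)=\sum_p\psi_p(1)|p(g)|^2\ge0$ for $g\in\CB$. This is condition (3).
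\end{proof}

A single weight can also determine the signature of an indefinite form. Write $\phi_p(a)=\sum_\sigma\tr(\sigma(a)\widehat\phi_p(\sigma))$, where $\sigma$ runs over the irreducible $*$-representations of $\CK$.

\begin{proposition}\label{p:signature}
Let $X$ be a simple module with a nondegenerate invariant hermitian form, and let $p$ be a real weight with $X_p=\bC v$. Then the form can be normalized by $\langle v,v\rangle=1$. With this normalization, its signature on $\Hom_\CK(\sigma,X)$ is given by the numbers of positive and negative eigenvalues of $\widehat\phi_p(\sigma)$.
\end{proposition}

\begin{proof}
The other generalized eigenspaces are orthogonal to $v$. So $\langle v,v\rangle\ne0$, and after normalization $\phi_p(a)=\langle\pi(a)v,v\rangle$. We have $X=\pi(\CK\CB)v=\pi(\CK)v$. Thus $X$ is isometric, as a $\CK$-module, to the quotient of $\CK$ by the radical of the form $\phi_p(b^*a)$. On the block $\End(\sigma)$, this form is the tensor product of the positive form on $\sigma$ with the form defined by $\widehat\phi_p(\sigma)$.
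\end{proof}

By (\ref{e:derivative}) with $m=1$, the functional $\phi_p$ in this proposition is the gradient of one eigenvalue of the pencil $\pi(\zeta+a)$.

\section{Unitarity: the affine Hecke algebra}\label{sec:affine}

\subsection{The affine Hecke algebra}
Fix a based root datum with lattice $\Lambda$, roots $R\subset\Lambda$, coroots $R^\vee$ and Weyl group $W$. Let $W^e=W\ltimes\Lambda$, and write $t_x\in W^e$ for the translation by $x\in\Lambda$. Let $S^a$ be the set of simple affine reflections, $\ell$ the length function, and $\Omega$ the subgroup of elements of length zero. For $s\in S^a$, let $\gamma_s\in R^\vee$ be the gradient of the corresponding simple affine root.

Choose real numbers $q_s>0$, $s\in S^a$, constant on $W^e$-conjugacy classes. The affine Hecke algebra $\CH$ has basis $T_w$, $w\in W^e$, and relations
\[
T_wT_{w'}=T_{ww'}\ \text{ if }\ell(ww')=\ell(w)+\ell(w'),\qquad (T_s-q_s)(T_s+1)=0.
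\]
Its star operation is $T_w^\star=T_{w^{-1}}$. The span $\CH_W$ of the $T_w$, $w\in W$, is a $C^*$-algebra. The algebra $\CH$ is a finitely generated module over its center \cite{L}.

\subsection{Commuting unitaries}
Let $\bT=\Hom(\bZ R^\vee,S^1)$, and write $z^\gamma$ for the value of $z\in\bT$ on $\gamma$. The group $W^e$ acts on $\bT$ through $W$. Call $z$ \emph{regular} if $z^\gamma\ne1$ for all $\gamma\in R^\vee$. For $|u|=1$, $u\ne1$, define
\begin{equation}\label{e:R}
r_s(u)=\frac{(u-1)T_s+q_s-1}{q_su-1}.
\end{equation}
On the two eigenspaces of $T_s$ this element acts by $1$ and by $(q_s-u)/(q_su-1)$. Both numbers have modulus one. It follows that
\begin{equation}\label{e:unitary}
r_s(u)^\star=r_s(u)^{-1}=r_s(u^{-1}).
\end{equation}

We recall Cherednik's cocycle.

\begin{proposition}[\cite{Ch2}]\label{p:cocycle}
There are unique elements $R_w(z)\in\CH$, for $w\in W^e$ and $z\in\bT$ regular, such that
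\[
R_{ww'}(z)=R_w(w'z)R_{w'}(z),\qquad R_s(z)=r_s(z^{\gamma_s}),\qquad R_\om(z)=T_\om
\]
for $w,w'\in W^e$, $s\in S^a$ and $\om\in\Omega$.
\end{proposition}

\begin{proof}
One has to check the defining relations of $W^e$. The relation $s^2=1$ is (\ref{e:unitary}), and the relations involving $\Omega$ follow from $T_\om T_sT_\om^{-1}=T_{\om s\om^{-1}}$.

If $ss'$ has finite order, then $\gamma_s,\gamma_{s'}$ form a basis of a crystallographic root system of rank two. The braid relation is then the Yang--Baxter equation for the elements $T_s+(q_s-1)/(u-1)$. This is the braid relation for the intertwining elements of the affine Hecke algebra of that rank two system, \cite[Proposition 5.2]{L}. The scalar factors in (\ref{e:R}) contribute the same product to both sides.
\end{proof}

Fix a regular $z\in\bT$ and put $\Theta_x=R_{t_x}(z)$ for $x\in\Lambda$.

\begin{proposition}\label{p:affine-pair}
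We have $\Theta_{x+x'}=\Theta_x\Theta_{x'}$ and $\Theta_x^\star=\Theta_{-x}$. The elements $\Theta_xT_w$, for $x\in\Lambda$ and $w\in W$, form a basis of $\CH$.
\end{proposition}

\begin{proof}
Translations fix $z$, so the cocycle relation gives the first formula. Every $R_w(z)$ is a product of unitary elements, which gives the second.

Expanding along a reduced expression shows that $R_w(z)$ is a nonzero multiple of $T_w$ plus a combination of $T_y$ with $\ell(y)<\ell(w)$. Hence the $R_w(z)$, $w\in W^e$, form a basis of $\CH$, and those with $w\in W$ form a basis of $\CH_W$. Since $R_{wt_x}(z)=R_w(z)\Theta_x$, the elements $T_w\Theta_x$ form a basis. Now apply $\star$.
\end{proof}

Let $E_z$ be the real span of $\Theta_x+\Theta_{-x}$ and $i(\Theta_x-\Theta_{-x})$, with $x$ in a fixed basis of $\Lambda$. By the proposition, $(\CH_W,E_z)$ is a Cartan pair. The algebra $\CB$ is a copy of $\bC[\Lambda]$, and its real characters are the unitary characters of $\Lambda$. Theorem \ref{t:abstract} now reads as follows.

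\begin{theorem}\label{t:affine}
Let $(\pi,X)$ be a simple $\CH$-module, and let $e$ be a central projection of $\CH_W$ with $\pi(e)\ne0$. The following are equivalent.
\begin{enumerate}
\item $X$ is $\star$-unitary.
\item $\pi(\zeta+a)$ has real spectrum for all $\zeta\in E_z$ and $a=a^\star\in e\CH_W$.
\item For all $x_1,\dots,x_m\in\Lambda$ and $a_1,\dots,a_m\in e\CH_W$,
\[
\sum_{j,l}\tr\pi(\Theta_{x_j-x_l}\,a_ja_l^\star)\ge0.
\]
\item Some unitary character $p$ of $\Lambda$ is a weight of $X$, the $\Theta_x$ act on $X_p$ by scalars, and $\phi_p$ is a positive functional on $\CH_W$.
\end{enumerate}
\end{theorem}

\begin{remark}
Every simple unitary module is therefore a quotient of one of the $|W|$-dimensional modules $\CH\otimes_\CB\bC_p$, with $p$ in the compact torus $\Hom(\Lambda,S^1)$. This one family accounts for the discrete series and the complementary series as well as for the unitary principal series.
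\end{remark}

\subsection{The $p$-adic group}
Let $\CG$ be a split connected reductive group over a nonarchimedean local field with residue field of order $q$. Let $K$ be a hyperspecial maximal compact subgroup and $I\subset K$ an Iwahori subgroup, of volume one. The algebra of compactly supported $I$-biinvariant functions is $\CH$, with $\Lambda$ the cocharacter lattice and all $q_s=q$. The functions supported in $K$ form $\CH_W$. We use the following known result.

\begin{theorem}[\cite{BM1,BM2}, {\cite[Theorem 1.1]{Ci2}}]\label{t:BM}
The functor of $I$-fixed vectors gives a bijection between the irreducible unitary representations of $\CG$ with nonzero $I$-fixed vectors and the simple $\star$-unitary $\CH$-modules.
\end{theorem}

So Theorem \ref{t:affine} is a unitarity criterion for all Iwahori-spherical representations of $\CG$. In the spherical case it can be stated in terms of functions on $\CG$. Write
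\begin{equation}
\Theta_x=\sum_{y\in W^e}c_x(y)\,q^{-\ell(y)}T_y.
\end{equation}
The finitely many nonzero coefficients $c_x(y)$ are obtained by multiplying the elements (\ref{e:R}) along a reduced expression of $t_x$. Evaluation in the trivial module shows that their sum is $1$. If $f$ is a $K$-biinvariant function on $\CG$, let $f(y)$ be its value on $IyI$, and define
\begin{equation}
\mathcal A_zf(x)=\sum_{y\in W^e}c_x(y)f(y),\qquad x\in\Lambda.
\end{equation}

\begin{theorem}\label{t:abel}
Fix a regular $z\in\bT$. A $K$-biinvariant function $f$ is positive definite on $\CG$ if and only if $\mathcal A_zf$ is positive definite on $\Lambda$. In particular, an irreducible spherical representation with spherical function $\varphi$ is unitary if and only if all the Toeplitz matrices $\big(\mathcal A_z\varphi(x_j-x_l)\big)_{j,l}$ are positive semidefinite.
\end{theorem}

\begin{proof}
Let $F(h)=\int_\CG h f$ for $h\in\CH$, and let $e\in\CH_W$ be the idempotent of $K$. Then $F(h)=F(ehe)$ and $F(\Theta_x)=\mathcal A_zf(x)$. By Proposition \ref{p:affine-pair}, $\CH e=\CB e$. If $he=ge$ with $g\in\CB$, then $F(h^\star h)=F(g^\star g)$. Hence $F$ is a positive functional on $\CH$ if and only if $\mathcal A_zf$ is positive definite. This holds when $f$ is positive definite.

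Conversely, suppose that $F$ is positive and nonzero, and normalize it by $F(1)=1$. The algebra $\CH$ is spanned by the unitary elements $R_w(z)$, so $F$ extends to a state of the enveloping $C^*$-algebra. The states with value $1$ on $e$ form a closed face of the state space. By the Krein--Milman theorem, $F$ is a limit of convex combinations of pure states with value $1$ on $e$.

In the representation defined by such a pure state, the center of $\CH$ acts by scalars. So this representation is a finite dimensional simple unitary module, with a unit vector fixed by $e$. By Theorem \ref{t:BM}, the state comes from a diagonal matrix coefficient of a unitary representation of $\CG$. Thus $f$ is a pointwise limit of positive definite functions, and it is positive definite.
\end{proof}

\begin{example}
For $PGL(2)$, a generator of $\Lambda$ is $\om s$, where $1\ne\om\in\Omega$. The corresponding element is $\Theta=T_\om r_s(u)$. On the two dimensional principal series with $\tau=\tr(T_\om T_s)$, its characteristic polynomial is
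\[
\la^2-\frac{u-1}{qu-1}\,\tau\,\la-\frac{q-u}{qu-1}.
\]
At $u=-1$, the roots have modulus one exactly when $\tau$ lies in the interval $[-q-1,q+1]$. This is the spherical unitary dual.
\end{example}

\section{Unitarity: the graded affine Hecke algebra}\label{sec:graded}

\subsection{The graded algebra}
Let $(V,R,V^\vee,R^\vee)$ be a reduced crystallographic real root system with positive roots $R^+$, and let $k:R\to\bR$ be $W$-invariant. The algebra $\bH$ is $S(V_\bC)\otimes\bC[W]$ as a vector space, with the relations
\[
\om\,t_\al-t_\al\,s_\al(\om)=k_\al(\om,\al^\vee),\qquad\om\in V,\ \al\text{ simple}.
\]
Here $t_w$ is the element of $\bC[W]$ given by $w\in W$, and $t_\beta=t_{s_\beta}$. The center is $S(V_\bC)^W$ \cite{L}. Set
\begin{equation}
\wti\om=\om-\frac12\sum_{\beta>0}k_\beta(\om,\beta^\vee)\,t_\beta.
\end{equation}
By \cite{BCT,BC}, $t_w\wti\om t_w^{-1}=\wti{w(\om)}$, and the two star operations are determined by
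\begin{equation}
t_w^\star=t_w^\bullet=t_{w^{-1}},\qquad\wti\om^\star=-\wti\om,\qquad\wti\om^\bullet=\wti\om,\qquad\om\in V.
\end{equation}

\subsection{Gaudin subalgebras}
Let $\bT_\bC=\Hom(\bZ R^\vee,\bC^\times)$, with regular elements defined as before. For regular $z\in\bT_\bC$, put
\begin{equation}\label{e:gaudin}
D_\om(z)=\wti\om+\sum_{\beta>0}k_\beta(\om,\beta^\vee)f_\beta(z)\,t_\beta,\qquad
f_\beta(z)=\frac12\cdot\frac{1+z^{\beta^\vee}}{1-z^{\beta^\vee}}.
\end{equation}
Notice that $f_{-\beta}=-f_\beta$, and that $D_\om(z)\to\om$ when $z^{\beta^\vee}\to0$ for all $\beta>0$. The commutativity in the next proposition is due to Cherednik \cite{Ch1}. We include the short proof.

\begin{proposition}\label{p:gaudin}
The elements $D_\om(z)$, $\om\in V$, commute. They generate a subalgebra $\CB_z\cong S(V_\bC)$, and multiplication gives an isomorphism of vector spaces $\CB_z\otimes\bC[W]\cong\bH$. The algebra $\CB_z$ contains the center of $\bH$.
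\end{proposition}

\begin{proof}
Write $D_\om=\wti\om+F_\om$. Since $[\wti\om,t_\beta]=(\om,\beta^\vee)\wti\beta t_\beta$, we have $[\wti\om,F_\eta]+[F_\om,\wti\eta]=0$. Therefore
\[
[D_\om,D_\eta]=[\wti\om,\wti\eta]+[F_\om,F_\eta].
\]
The coefficient of $f_\beta$ in the last commutator is
\[
\frac{k_\beta}2\sum_{\gamma\in R,\ \gamma\ne\pm\beta}k_\gamma f_\gamma\,
\big((\om,\beta^\vee)(\eta,\gamma^\vee)-(\eta,\beta^\vee)(\om,\gamma^\vee)\big)\,[t_\beta,t_\gamma].
\]
On the hypersurface $z^{\beta^\vee}=1$, the substitution $\gamma\mapsto s_\beta(\gamma)$ preserves the scalar factors and changes the sign of $[t_\beta,t_\gamma]$. So this coefficient vanishes there, and $[D_\om,D_\eta]$ is a Laurent polynomial in $z$. It is bounded at both ends of every generic one-parameter subgroup, hence it is constant. Its limiting value is $[\om,\eta]=0$.

Filter $\bH$ by degree in $S(V_\bC)$. The associated graded algebra is $S(V_\bC)\rtimes W$, and the symbol of $D_\om$ is $\om$. This gives the second assertion. If $h$ commutes with $\CB_z$, its symbol commutes with $V$ and therefore lies in $S(V_\bC)$. Subtracting an element of $\CB_z$ with the same symbol, and using induction on the degree, we see that $h\in\CB_z$.
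\end{proof}

If $z^{\beta^\vee}=e^{i\theta_\beta}$, then $f_\beta(z)=\frac i2\cot(\theta_\beta/2)$. If $z$ is real, then so is $f_\beta(z)$. Hence
\begin{equation}\label{e:realforms}
D_\om(z)^\star=-D_\om(z)\ \text{ for }z\in\bT,\qquad
D_\om(z)^\bullet=D_\om(z)\ \text{ for real }z.
\end{equation}
The two star operations of \cite{BC} thus correspond to the compact and the split real forms of $\bT_\bC$. The subalgebra $S(V_\bC)$ is a limit point of the split form.

\subsection{The criterion}

\begin{theorem}\label{t:graded}
Let $(\pi,X)$ be a simple $\bH$-module. Fix a regular $z\in\bT$ and a $W$-type of $X$, with central idempotent $e$. The following are equivalent.
\begin{enumerate}
\item $X$ is $\star$-unitary.
\item $\pi(\wti\om+a)$ has purely imaginary spectrum for all $\om\in V$ and all $a\in\bC[W]$ with $a^\star=-a$.
\item $\pi(D_\om(z)+a)$ has purely imaginary spectrum for all $\om\in V$ and all $a\in e\,\bC[W]$ with $a^\star=-a$.
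\item Some weight $p$ of $\CB_z$ on $X$ is imaginary on all $D_\om(z)$, $\om\in V$, the algebra $\CB_z$ acts on $X_p$ by scalars, and $w\mapsto\tr(P_p\pi(t_w))$ is a positive definite function on $W$.
\end{enumerate}
Similarly, $X$ is $\bullet$-unitary if and only if $\pi(\wti\om+a)$ has real spectrum for all $\om\in V$ and all $a\in\bC[W]$ with $a^\bullet=a$.
\end{theorem}

\begin{proof}
By Proposition \ref{p:gaudin} and (\ref{e:realforms}), $\bC[W]$ and $E=\{iD_\om(z):\om\in V\}$ form a Cartan pair for $\star$. So (1), (3) and (4) are equivalent by Theorem \ref{t:abstract}. Clearly (1) implies (2). Also (2) implies (3), because $D_\om(z)-\wti\om$ is a skew element of $\bC[W]$.

For $\bullet$, use the Cartan pair $(\bC[W],V)$ with $e=1$, and note that $\om-\wti\om$ is a self-adjoint element of $\bC[W]$.
\end{proof}

When $X$ is spherical, Corollary \ref{c:pick} applies with $e$ the idempotent of the trivial $W$-type and $\zeta=iD_\om(z)$.

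\section{Real spectrum: spherical principal series}\label{sec:CM}

\subsection{The Calogero--Moser equations}
Fix a regular $z\in\bT$. By Proposition \ref{p:gaudin}, for each $f\in S(V_\bC)^W$ there is a unique polynomial $H_f(z,\cdot)$ on $V_\bC^\vee$ such that
\begin{equation}
f=H_f(z,D(z)).
\end{equation}
These are the Hamiltonians of the classical trigonometric Calogero--Moser system.

For example, let $\{\om_j\}$ be an orthonormal basis of $V$ for a $W$-invariant inner product. The argument of Proposition \ref{p:gaudin}, with anticommutators in place of commutators, shows that $\sum_jD_{\om_j}(z)^2-\sum_{\beta>0}k_\beta^2|\beta^\vee|^2f_\beta(z)^2$ is independent of $z$. Passing to the limit $D_\om(z)\to\om$ gives
\[
\sum_j\om_j^2=\sum_jD_{\om_j}(z)^2+\sum_{\beta>0}\frac{k_\beta^2|\beta^\vee|^2}{4\sin^2(\theta_\beta/2)}.
\]
For imaginary values of the $D_{\om_j}(z)$, this is minus the energy of the attractive system.

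For $\nu\in V_\bC^\vee$, let $\Sigma(z,\nu)$ be the scheme of solutions $p\in V^\vee_\bC$ of
\begin{equation}
H_f(z,p)=f(\nu),\qquad f\in S(V_\bC)^W.
\end{equation}
Let $X(\nu)=\bH\otimes_{S(V_\bC)}\bC_\nu$ be the spherical principal series. It is irreducible when $(\beta,\nu)\ne\pm k_\beta$ for all roots $\beta$; see \cite{BC} and the references there.

From now on, $e$ is the idempotent of the trivial $W$-type. Put
\[
Y(\nu)=\bH e\otimes_{S(V_\bC)^W}\bC_\nu.
\]
Since $\bH e=S(V_\bC)e$, this module has dimension $|W|$. It maps to $X(\nu)$ by sending $e$ to a spherical vector, and the map is an isomorphism when $X(\nu)$ is irreducible. The characters of both modules are polynomial in $\nu$, so $X(\nu)$ and $Y(\nu)$ have the same composition factors for every $\nu$.

On the other hand, $\bH e$ is free of rank one over $\CB_z$. Hence
\begin{equation}\label{e:fibre}
Y(\nu)\cong\bC[\Sigma(z,\nu)]\qquad\text{as }\CB_z\text{-modules}.
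\end{equation}

\begin{theorem}\label{t:reality}
Let $z\in\bT$ be regular.
\begin{enumerate}
\item If all composition factors of $X(\nu)$ are $\star$-unitary, then all points of $\Sigma(z,\nu)$ lie in $iV^\vee$. If $X(\nu)$ is also irreducible, there are exactly $|W|$ distinct points.
\item If $X(\nu)$ is irreducible with a nondegenerate $\star$-invariant form of signature $(n_+,n_-)$, then at least $|n_+-n_-|$ points of $\Sigma(z,\nu)$, counted with multiplicity, lie in $iV^\vee$.
\end{enumerate}
\end{theorem}

\begin{proof}
By (\ref{e:fibre}), the points of $\Sigma(z,\nu)$ are the weights of $\CB_z$ on $Y(\nu)$, with the same multiplicities. On a unitary module the $D_\om(z)$ are diagonalizable with imaginary eigenvalues. If this holds on $Y(\nu)$ itself, then $\Sigma(z,\nu)$ is reduced. This proves (1).

For (2) we argue as in \cite{MT}. The generalized eigenspaces for $p$ and $p'$ are orthogonal unless $p'=-\overline p$. So the weights outside $iV^\vee$ contribute a hyperbolic summand to the form.
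\end{proof}

For equal parameters, the real $\nu$ for which $X(\nu)$ is irreducible and unitary are described in \cite[Theorem A]{Ci1}. In type $E_8$, for example, part (1) applies on sixteen alcoves of the dominant chamber.

\subsection{Type $A$}
Let $V=\bR^n$ with basis $\ep_1,\dots,\ep_n$, let $W=S_n$, and let $k=1$. Write $\nu=(\nu_1,\dots,\nu_n)$. The implication (3)$\Rightarrow$(1) below is the counterpart, for these equations, of the theorem of \cite{MTV} on the discrete Wronski map.

\begin{theorem}\label{t:typeA}
The following are equivalent.
\begin{enumerate}
\item For every regular $z\in\bT$, all points of $\Sigma(z,\nu)$ lie in $iV^\vee$.
\item All composition factors of $X(\nu)$ are $\star$-unitary.
\item The multiset $\{\nu_j\}$ is stable under $\la\mapsto-\overline\la$, and $|\operatorname{Re}\nu_j|\le\frac12$ for all $j$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (3), and put $\nu_t=t\operatorname{Re}\nu+i\operatorname{Im}\nu$. For $0\le t<1$ the modules $X(\nu_t)$ are irreducible and hermitian, and $X(\nu_0)$ is unitary. So they are all unitary, and Corollary \ref{c:factors} gives (2). Theorem \ref{t:reality} shows that (2) implies (1).

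Assume (1). Let $z_2,\dots,z_n$ tend to $1$, keeping $z_1\ne1$ fixed. Then $D_{\ep_1}(z)$ tends to $\ep_1-cJ$, where $J=\sum_{j>1}t_{(1j)}$. As $z_1$ varies, $c$ takes every value with $\operatorname{Re}c=\frac12$. These limits have imaginary spectrum on $Y(\nu)$.

Let $U\subset Y(\nu)$ be the space of invariants of the group $S_{n-1}$ that fixes the index $1$. Both $\ep_1$ and $J$ preserve $U$, and $J=ne-1$ on $U$. Since $c-\frac12$ is imaginary, the operator
\begin{equation}\label{e:rankone}
\ep_1+\tfrac12-c\,ne
\end{equation}
has imaginary spectrum on $U$ whenever $\operatorname{Re}c=\frac12$.

We compute its characteristic polynomial. Put $P(\la)=\prod_j(\la-\nu_j)$. On $\bH e\cong S(V_\bC)$, a simple reflection acts by $t_\al=(1-\al^{-1})s_\al+\al^{-1}$. It follows that the $t_\al$-invariants are the $s_\al$-invariant polynomials. Hence $U\cong\bC[\ep_1]/(P(\ep_1))$, and $e$ has rank one on $U$. It also follows that
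\[
e\cdot a=\frac1{n!}\sum_{w\in W}w\Big(a\prod_{\al>0}(1+\al^{-1})\Big),\qquad a\in S(V_\bC).
\]
Indeed, the image of $e$ is $W$-invariant, so $e$ has this form for some rational multiplier, and the multiplier is read off from the coefficient of the longest element of $W$.

Suppose first that the $\nu_j$ are distinct. Summing over $S_{n-1}$ first, and then using partial fractions, we obtain
\[
n\tr_U\big(e(\la-\ep_1)^{-1}\big)=\sum_{j}\frac1{\la-\nu_j}\prod_{l\ne j}\frac{\nu_j-\nu_l+1}{\nu_j-\nu_l}=\frac{P(\la+1)}{P(\la)}-1.
\]
The outer equality extends to all $\nu$ by continuity. Therefore the characteristic polynomial of (\ref{e:rankone}) is
\[
c\,P(\la+\tfrac12)+\overline c\,P(\la-\tfrac12).
\]

The ratio $-\overline c/c$ takes every value of modulus one except $1$. By Hurwitz's theorem, the limiting polynomial $P(\la+\frac12)-P(\la-\frac12)$ also has only imaginary roots. Thus $|P(\la+\frac12)|\ne|P(\la-\frac12)|$ whenever $\operatorname{Re}\la\ne0$. Comparing the two sides for large real $\la$, we find
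\[
|P(\la+\tfrac12)|>|P(\la-\tfrac12)|\qquad\text{for }\operatorname{Re}\la>0,
\]
and the opposite strict inequality for $\operatorname{Re}\la<0$. In particular, $P(\la+\frac12)$ has no zeros in the open right half plane, and $P(\la-\frac12)$ has none in the open left half plane. This says that $|\operatorname{Re}\nu_j|\le\frac12$ for all $j$.

By continuity, the two moduli agree on the imaginary axis. With $P^\dagger(\la)=\prod_j(\la+\overline\nu_j)$, this means that
\[
P(\la+\tfrac12)P^\dagger(\la-\tfrac12)=P(\la-\tfrac12)P^\dagger(\la+\tfrac12).
\]
The rational function $P/P^\dagger$ is then periodic, so $P=P^\dagger$. This proves (3).
\end{proof}

The proof succeeds because, in type $A$, the rank one perturbation by $e$ in Theorem \ref{t:graded}(3) is already visible in a limit of the operators (\ref{e:gaudin}). We do not know whether the perturbation can be dispensed with in general.

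\begin{question}\label{q:gaudin}
Let $X$ be a simple $\bH$-module on which $D_\om(z)$ has purely imaginary spectrum for all $\om\in V$ and all regular $z\in\bT$. Is $X$ necessarily $\star$-unitary?
\end{question}

\end{document}
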